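# The age of gossip without degree assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maranzatto and Michelen determined the expected age of information in a gossip network up to factors that depend on the maximum degree. We determine it up to a universal factor in every network, with arbitrary rates, by a variational formula. We then evaluate the formula on all Cayley graphs of finite abelian groups, and more generally on all conjugation-invariant Cayley graphs. There the ball-growth rule of Maranzatto and Michelen holds with universal constants once graph distance is replaced by a random-walk distance.

## 1. Introduction

A *gossip network* is a finite directed graph with edge set $E$, a source $o$ with no incoming edges, and independent Poisson clocks of rates $w_e>0$ on the edges. We assume every node is reachable from $o$. The source always holds the current time-stamp, and the other nodes start with stamp $0$. When the clock of $(u,v)$ rings, $v$ keeps the more recent of the two stamps. The *age* $X_v(t)$ is $t$ minus the stamp held by $v$ at time $t$.

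Let $\tau_e$ be independent exponential variables of rates $w_e$. Let $T(x,y)$ be the least total $\tau$-length of a directed path from $x$ to $y$. By [MM, Theorem 2],
$$X_v(t)\overset{d}{=}\min\{X_v,t\},\qquad\text{where } X_v:=T(o,v).$$
This is the only non-textbook result that our proofs use.

For a connected undirected graph $G$ on $n\ge2$ vertices, the *Yates rates* are $w_{(u,v)}=1/\deg u$ for adjacent $u,v$, and $w_{(o,u)}=1/n$ for every $u$. Throughout, $\mathrm e$ is Euler's number, and $C$ denotes universal constants that may change from line to line.

### Previous results

Yates [Y] gave an exact recursion for $\mathbb EX_v$, indexed by sets of nodes. The best general estimate I know of is the main theorem of [MM]. Let $B_m(v)$ be the graph ball, let $\delta$ and $\Delta$ be the minimum and maximum degrees, and put $m_*=\min\{m:m|B_m(v)|\ge n\}$. With Yates rates,
$$\frac1{20}\min\Big\{\frac\delta\Delta,\ \frac{|B_{m_*-1}(v)|}{|B_{m_*}(v)|},\ \frac t{m_*}\Big\}\le\frac{\mathbb EX_v(t)}{m_*}\le3\Delta. \tag{1}$$
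The hypercube and the regular tree, both analysed in [MM], show that $m_*$ does not determine the order of the age when degrees are unbounded.

Results for unbounded degree concern particular classes. Srivastava and Ulukus [SU] bound the age on generalized rings and hypercubes. Sharp passage-time asymptotics are known for hypercubes and other Cartesian powers [FP, Ma]. Dey and Kim [DK] obtain limit laws for symmetric kernels with a uniform spectral gap and an $O(1/n)$ return probability after a fixed number of steps. For general undirected networks, effective resistance is a lower bound on the expected passage time [LPP], but it need not have the right order.

### New results

Call a random vector $a\in[0,\infty)^E$ **admissible** if
$$\mathbb E\prod_{e\in S}a_e\le\prod_{e\in S}w_e\qquad\text{for every }S\subseteq E. \tag{2}$$
With the convention $1/0=\infty$, define
$$\Lambda_v=\inf_{a\text{ admissible}}\ \mathbb E\min_{\gamma:\,o\to v}\ \sum_{e\in\gamma}\frac1{a_e}.$$
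Thus one may concentrate the rates on a random path, subject to (2), and each edge then costs the reciprocal of its rate.

**Theorem 1.** For every gossip network, every node $v\ne o$ and every $t>0$,
$$\frac{\Lambda_v}{\mathrm e}\le\mathbb EX_v\le8\Lambda_v,\qquad \frac12\min\{t,\mathbb EX_v\}\le \mathbb EX_v(t)\le\min\{t,\mathbb EX_v\}.$$

If (2) is imposed only for $|S|=1$, Cauchy–Schwarz shows that the infimum becomes the minimum of $\sum_e\mathbb P(e\in\gamma)^2/w_e$ over random paths $\gamma$. This is the energy in Thomson's principle. So Theorem 1 identifies the extra constraints that make the resistance bound tight.

The definition of $\Lambda_v$ involves exponentially many constraints. The next two theorems use a quantity that is found by solving one linear system. Let $H_v$ be the hitting time of $v$ for simple random walk on $G$, and put
$$D(u,v)=-\log\mathbb E_u\mathrm e^{-H_v},\qquad \mathcal B_r=\{u:D(u,v)\le r\},\qquad r_*=\min\{r>0:r|\mathcal B_r|\ge n\}.$$
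The function $D$ is the Green metric [BB] of a killed walk. Such distances were proposed as predictors of epidemic arrival times in [IKBHS].

**Theorem 2.** For every connected graph with Yates rates,
$$\frac1{14}\min\{t,m_*\}\le\frac17\min\{t,r_*\}\le\mathbb EX_v(t)\le(\Delta+1)m_*.$$

This removes both graph-dependent losses from the lower bound in (1).

**Theorem 3.** Let $G$ be the Cayley graph of a group of order $n\geq 2$ with respect to a symmetric generating set $\Sigma\not\ni\mathrm{id}$ that is closed under conjugation. Let $d=|\Sigma|$. With Yates rates, for all vertices $x,y,v$,
$$\frac{D(x,y)}{\mathrm e}\le\mathbb ET(x,y)\le C\big(D(x,y)+\min\{d,\log n\}\big), \tag{3}$$
and
$$\frac{r_*}{7}\le\mathbb EX_v\le Cr_*\le C(1+\log d)\,m_*. \tag{4}$$

The conjugation hypothesis is automatic in abelian groups, and no expansion is assumed. In Section 5 we deduce that the torus $\mathbb Z_m^k$ has age $\Theta(k\,n^{1/(k+1)})$, uniformly in both $m$ and $k$. We also show that (4) fails for general vertex-transitive graphs.

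## 2. Proof of Theorem 1

We prove a statement about arbitrary set systems.

**Theorem 4.** Let $\mathcal H$ be a nonempty family of subsets of a finite set $E$, and let $F(z)=\min_{\gamma\in\mathcal H}\sum_{e\in\gamma}z_e$. Let $\tau_e$ be independent exponentials of rates $w_e$, and let $\Lambda=\inf\mathbb EF(1/a)$ over admissible $a$. Then
$$\Lambda/\mathrm e\le\mathbb EF(\tau)\le8\Lambda.$$

Condition (2) is a weighted form of the spread condition. Suppose $w\equiv1$, and a random $\gamma\in\mathcal H$ satisfies $|\gamma|\le L$ and $\mathbb P(S\subseteq\gamma)\le\kappa^{-|S|}$ for all $S$. Then $a=\kappa\mathbf 1_\gamma$ gives the bound $8L/\kappa$, which recovers [FKNP, Theorem 1.7]. Theorem 4 allows arbitrarily many scales of costs without loss, and supplies the converse. Recent extensions of the spread method such as [DG, Li] concern containment thresholds and couplings.

The change of measure below is inspired by the minimum fragments of [PP] and the planting argument of [MNSZ]. Truncation of weights at a variable level appears in [BMM].

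Fix an order on $\mathcal H$ and use it to break all ties.

### The lower bound

Let $\gamma$ be the minimizer for $\tau$. For each possible value $\gamma_0$, put $\mu_e(\gamma_0)=\mathbb E[\tau_e\mid\gamma=\gamma_0]$. If $\gamma_0$ has probability zero, put $\mu_e(\gamma_0)=1$. Define
$$a_e=\frac{\mathbf 1\{e\in\gamma\}}{\mathrm e\,\mu_e(\gamma)}.$$
Then $\mathbb EF(1/a)\le\mathrm e\,\mathbb EF(\tau)$, so it suffices to check (2).

Fix $S$ contained in some member of $\mathcal H$; for other $S$ the left side of (2) is zero. Let $\gamma_S$ be the minimizer among members containing $S$. It depends only on $(\tau_e)_{e\notin S}$, and it equals $\gamma$ whenever $S\subseteq\gamma$. Jensen's inequality, conditionally on $\gamma$, gives
$$\mathbb E\prod_{e\in S}a_e\le\mathbb E\Big[\mathbf 1\{S\subseteq\gamma\}\prod_{e\in S}\frac{\mathrm e^{-\tau_e/\mu_e(\gamma)}}{\mu_e(\gamma)}\Big]\le\mathbb E\prod_{e\in S}\frac{\mathrm e^{-\tau_e/\mu_e(\gamma_S)}}{\mu_e(\gamma_S)}.$$
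Now integrate over $(\tau_e)_{e\in S}$. Its density is at most $\prod_{e\in S}w_e$, and each factor has Lebesgue integral $1$. This proves (2).

### The upper bound

Let $a$ be admissible and let $\xi_e$ be standard exponentials, with $a$, $\tau$ and the $\xi_e$ independent. Put
$$\sigma_e=\tau_e/4,\qquad x_e=\xi_e/a_e\in(0,\infty].$$
Using the minimizer for $1/a$ shows that $\mathbb EF(x)\le\mathbb EF(1/a)$. For each $S$, the law of $(x_e)_{e\in S}$, restricted to $(0,\infty)^S$, has density
$$\mathbb E\prod_{e\in S}a_e\mathrm e^{-a_ez_e}\le\prod_{e\in S}w_e. \tag{5}$$

We interpolate between $x$ and $\sigma$. For $\theta\ge0$ let $\varphi_\theta(z)=z+(z-\theta)_+$. For a vector $z$, let $\gamma_\theta(z)$ minimize $\sum_{e\in\gamma}\varphi_\theta(z_e)$ over $\mathcal H$, and let
$$A_\theta(z)=\{e\in\gamma_\theta(z):z_e>\theta\}.$$
Define the following quantities, all depending on $\theta$:
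$$Z_e=\min\{\sigma_e,\theta+x_e\},\qquad \Psi(\theta)=\min_{\gamma\in\mathcal H}\sum_{e\in\gamma}\varphi_\theta(Z_e),$$
$$A=A_\theta(Z),\qquad U=\{e\in\gamma_\theta(Z):\theta+x_e<\sigma_e\}\subseteq A.$$

We have $\Psi(0)\le2F(x)$, and $\Psi(\theta)=F(\sigma)$ for $\theta\ge\max_e\sigma_e$. Also
$$\varphi_\theta(Z_e)=\min\{\sigma_e+(\sigma_e-\theta)_+,\ \theta+2x_e\}.$$
So $\Psi$ is continuous and piecewise linear, and for all but finitely many $\theta$,
$$\Psi'(\theta)=|U|-|A\setminus U|=2|U|-|A|. \tag{6}$$

We claim that for every fixed $\theta$,
$$\mathbb E\,2^{\,2|U|-|A|}\le1. \tag{7}$$
Fix $S\subseteq E$. Let $Z^S_e=\theta+x_e$ for $e\in S$, and $Z^S_e=\sigma_e$ otherwise. On the event $\{U=S\}$ we have $Z^S\ge Z$, with equality on $\gamma_\theta(Z)$. Hence on this event $\gamma_\theta(Z^S)=\gamma_\theta(Z)$ and $A_\theta(Z^S)=A\supseteq S$.

By (5), the measure $\mathbb P(Z^S\in\cdot\,,\ \sigma_e>\theta+x_e\text{ for all }e\in S)$ has density at most
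$$\prod_{e\in S}w_e\mathrm e^{-4w_ez_e}\prod_{e\notin S}4w_e\mathrm e^{-4w_ez_e}.$$
This is $4^{-|S|}$ times the density of $\sigma$. Therefore
$$\mathbb E\big[\mathbf 1\{U=S\}\,4^{|S|}2^{-|A|}\big]\le\mathbb E\big[\mathbf 1\{S\subseteq A_\theta(\sigma)\}\,2^{-|A_\theta(\sigma)|}\big].$$
The right sides sum to $1$ over $S$, which proves (7).

By Jensen's inequality, (7) gives $\mathbb E(2|U|-|A|)\le0$. Since $|\Psi'(\theta)|\le|E|\,\mathbf 1\{\theta\le\max_e\sigma_e\}$, we may integrate (6) using Fubini's theorem. We obtain
$$\tfrac14\mathbb EF(\tau)=\mathbb EF(\sigma)\le\mathbb E\Psi(0)\le2\,\mathbb EF(1/a).$$
This proves Theorem 4. ∎

### Completion of the proof

Taking $\mathcal H$ to be the simple paths from $o$ to $v$ gives the first assertion of Theorem 1.

By memorylessness, the growing set $\{u:T(x,u)\le t\}$ is a Markov chain. This gives the **restart property**: if the set contains $z$ at a stopping time, then the conditional expected remaining time to reach $y$ is at most $\mathbb ET(z,y)$. In particular,
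$$\mathbb EX_v-\mathbb EX_v(t)=\mathbb E(X_v-t)_+\le\mathbb P(X_v>t)\,\mathbb EX_v\le\frac{\mathbb EX_v(t)}t\,\mathbb EX_v.$$
Thus $\mathbb EX_v(t)\ge t\,\mathbb EX_v/(t+\mathbb EX_v)\ge\frac12\min\{t,\mathbb EX_v\}$. The upper bound on $\mathbb EX_v(t)$ is immediate. ∎

## 3. Proof of Theorem 2

The walk needs at least $\operatorname{dist}(u,v)$ steps to hit $v$. It follows a given geodesic with probability at least $\Delta^{-\operatorname{dist}(u,v)}$. Hence $\operatorname{dist}\le D\le(1+\log\Delta)\operatorname{dist}$. Since $r_*\ge1$, this gives
$$m_*\le\lceil r_*\rceil\le2r_*,\qquad r_*\le(1+\log\Delta)m_*. \tag{8}$$

For a simple path $\gamma$ from $u$ to $v$, the product $\prod_{e\in\gamma}w_e$ is the probability that the walk follows $\gamma$. Summing over simple paths,
$$\mathbb E\exp(-\mathrm e\,T(u,v))\le\sum_\gamma\prod_{e\in\gamma}\frac{w_e}{w_e+\mathrm e}\le\mathbb E_u\mathrm e^{-H_v}=\mathrm e^{-D(u,v)}. \tag{9}$$
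A union bound over the edges leaving the source gives
$$\mathbb P(X_v\le s)\le\frac sn\sum_u\mathbb P(T(u,v)\le s). \tag{10}$$

Let $0<r<r_*$, so that $|\mathcal B_r|<n/r$. Apply (9) and Markov's inequality to the terms of (10) with $u\notin\mathcal B_r$. For $s\le r/5$ we get
$$\mathbb P(X_v\le s)\le s/r+s\exp(\mathrm es-r)\le2s/r,$$
because $r\exp(-(1-\mathrm e/5)r)\le1$. Integrating the tail probability gives $\mathbb EX_v(t)\ge\frac45\min\{t,r/5\}$. Let $r\uparrow r_*$ and use (8) to obtain the lower bounds.

For any nonempty vertex set $B$, the vertex $u\in B$ minimizing $\tau_{(o,u)}$ is independent of the weights inside $G$. Hence
$$\mathbb EX_v\le\frac n{|B|}+\max_{u\in B}\mathbb ET(u,v). \tag{11}$$
Taking $B=B_{m_*}(v)$ gives the upper bound. ∎

## 4. Proof of Theorem 3

The lower bounds follow from (9) with Jensen's inequality, and from Theorem 2. For the upper bounds we construct an admissible vector.

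A walk biased towards $y$ makes good progress, but it may use some edges with too high a probability for (2). We multiply it by an independent random closed walk. This randomizes the positions of those edges without changing the endpoints.

### 4.1 The length of the closed walk

The edges of $G$ are $(x,xg)$ for $g\in\Sigma$. Let $P$ be the transition matrix of simple random walk, and let $q_k=\max_{x,y}P^k(x,y)$. Put
$$\ell=\lceil\log d\rceil+2,\qquad\varepsilon=\ell\mathrm e^{-\ell},\qquad\psi(k)=\max\{\mathrm e^{-2k},\varepsilon\}.$$
The function $\psi$ is nonincreasing, and
$$\psi(0)=1,\qquad\psi(\ell)=\varepsilon,\qquad\psi(k)\psi(k')\le\psi(k+k'). \tag{12}$$

**Lemma 5.** There are an even integer $M$ with $4\ell\le M\le C\min\{d,\log n\}$ and a real number $\alpha\le4$ such that
$$P^M(\mathrm{id},\mathrm{id})=\frac{\mathrm e^{-\alpha M}\varepsilon}M,\qquad q_k\le C\,\frac{\mathrm e^{-\alpha k}\psi(k)}M\quad(1\le k\le M).$$

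*Proof.* Let $\lambda_i$ be the eigenvalues of $P$. For $t\ge2$ put
$$f(t)=-\log\Big(\frac1n\sum_i|\lambda_i|^t\Big).$$
By Hölder's inequality, $f$ is concave and $f(t)/t$ is nonincreasing. Also $f\le\log n$ and $f(2)=\log d$.

By transitivity, every diagonal entry of $(P^2)^{k/2}$ equals $\mathrm e^{-f(k)}$. So $P^k(\mathrm{id},\mathrm{id})=\mathrm e^{-f(k)}$ for even $k\ge2$. Cauchy–Schwarz in the spectral expansion gives $q_k\le\mathrm e^{-f(k)}$ for all $k\ge2$.

Next we use the sorting argument from Dietzmann's lemma. Order $\Sigma$. Among words of length $d$ with a given product, the lexicographically first is nondecreasing, because $gg'=g'(g'^{-1}gg')$. So $P^d(\mathrm{id},\cdot)$ is supported on at most $\binom{2d-1}d\le4^d$ elements. Cauchy–Schwarz gives $P^{2d}(\mathrm{id},\mathrm{id})\ge4^{-d}$. Consequently
$$M_1:=2\min\{d,\lceil\log n\rceil\}\quad\text{satisfies}\quad f(M_1)\le M_1.$$

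Take $M=4\ell$ if $f(4\ell)\le16\ell$, and $M=M_1$ otherwise. Put $\beta=\log(M/\varepsilon)\ge0$, and define $\alpha$ by $f(M)=\alpha M+\beta$. This gives the required identity. The bounds on $q_k$ for $2\le k\le M$ will follow from
$$f(k)\ge\alpha k+\min\{\log M+2k,\ \beta\}-C. \tag{13}$$

In the first case, $\alpha\le4$ and $\beta=\ell+\log4$. The inequality $f(k)\ge\alpha k+\beta-C$ holds at $k=2$ and at $k=M$. By concavity it holds in between, giving (13).

In the second case, monotonicity of $f(t)/t$ gives $M>4\ell$ and $f(\ell)\ge4\ell$. We also have $\alpha\le1$ and $M\le2d\le\mathrm e^\ell$, so $\beta\le2\ell$. Checking endpoints and using concavity gives
$$f(k)\ge\alpha k+\beta\ \text{ on }[\ell,M],\qquad f(k)\ge\log d+3(k-2)\ \text{ on }[2,\ell].$$
Together these imply (13).

Finally, the bound for $k=1$ follows from $q_1=1/d\le C/M$ and $\alpha\le4$. ∎

### 4.2 The guide walk

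Fix $x\ne y$ and let $h(z)=\mathrm e^{-D(z,y)}$. For $z\ne y$ and $g\in\Sigma$ put
$$R(z,g)=\frac{h(zg)}{\mathrm e\,h(z)}.$$
Conditioning on the first step of the walk shows that $\sum_gR(z,g)=d$.

The *guide* $\eta_0=x,\eta_1,\dots$ is the Markov chain that moves from $z$ to $zg$ with probability $R(z,g)/d$. Give this step the *label*
$$j=\max\{1,\lceil\log R(z,g)\rceil\}\in\{1,\dots,\ell\}.$$
For any specified $g$ and $j$,
$$\mathbb P(\text{the next step uses }g\text{ and has label }j\mid\text{the past})\le\mathrm e^j/d. \tag{14}$$

Let $j_i$ be the label of step $i$, and put $t_i=j_1+\dots+j_i$, with $t_0=0$. Stop at the first index $N$ such that $\eta_N=y$ or $t_N\ge M/2$. Then $t_N\le M/2+\ell\le M-\ell$. Define
$$Y=\{y\}\cup\{z:D(z,y)\le D(x,y)-M/16\}.$$

**Lemma 6.** $\mathbb P(\eta_N\in Y)\ge1/9$.

*Proof.* A step decreases $D(\cdot,y)$ by $1+\log R\le2j$. We have $1\le j\le1+(\log R)_+$ and $R\log(1/R)\le1/\mathrm e$. So, conditionally on the past,
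$$\mathbb E(1+\log R)\ge\mathbb Ej-1/\mathrm e\ge\tfrac12\mathbb Ej.$$
Since $N$ is bounded, optional stopping shows that
$$W=D(x,y)-D(\eta_N,y)-t_N/2$$
has nonnegative mean. Always $W\le3t_N/2\le3M/2$. If $\eta_N\notin Y$, then $t_N\ge M/2$, so $W\le-3M/16$. These three facts give the lemma. ∎

### 4.3 The admissible vector

Let $\omega_0=\mathrm{id},\omega_1,\dots,\omega_M=\mathrm{id}$ be a uniformly random closed walk of length $M$, independent of the guide. Define a combined walk whose positions are products $\omega_t\eta_i$. At each time $t=1,\dots,M$ it does the following, where $i$ is the number of guide steps already made.

1. It makes the *loop move* $\omega_{t-1}\eta_i\to\omega_t\eta_i$.
2. If $i<N$ and $t=t_{i+1}$, it then makes the *guide move* $\omega_t\eta_i\to\omega_t\eta_{i+1}$.

Loop moves follow edges of $G$ because $\Sigma$ is closed under conjugation. The combined walk goes from $x$ to $\eta_N$. Let $\gamma$ be its loop-erasure.

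For $e\in\gamma$, consider the first move that traverses the directed edge $e$. Set $b_e=1$ if it is a loop move, and $b_e=1/j$ if it is a guide move with label $j$. Set $b_e=0$ for $e\notin\gamma$. Then
$$\sum_{e\in\gamma}1/b_e\le M+t_N\le2M. \tag{15}$$

**Lemma 7.** There is a universal $C_0$ such that $\mathbb E\prod_{e\in S}b_e\le(C_0/d)^{|S|}$ for every set $S$ of directed edges of $G$.

*Proof.* Let $s=|S|\ge1$. We may assume that the edges of $S$ have distinct tails, since otherwise the product vanishes.

When $S\subseteq\gamma$, *mark* the first move traversing each edge of $S$. Let $K\subseteq[0,M]$ be the union of:

- the points $0$ and $M$;
- the interval $[t-1,t]$ for each marked loop move at time $t$;
- the point $t$ for each marked guide move at time $t$.

Call the components of $K$ *runs*, and the components of $[0,M]\setminus K$ *gaps*. If there are $c$ gaps, there are $c+1$ runs. Every run avoiding $0$ and $M$ contains a marked move, so $c\le s+1$.

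The *pattern* records the times and types (loop or guide) of the marked moves. For each run containing marked moves, it also records the edge traversed by the first of them. A *labelled pattern* records in addition the labels of the marked guide moves.

**Step 1: there are at most $48^sM^{c-1}$ patterns with $c$ gaps.**

Choose the set of recorded first edges, in at most $2^s$ ways. List the corresponding runs according to a fixed order on $S$. Choose the numbers of marked moves in these runs, in at most $2^s$ ways, and the types of the moves, in at most $2^s$ ways. Specify whether each listed run contains $0$, contains $M$ but not $0$, or contains neither, in at most $3^s$ ways.

If $c\ge1$, choose the left endpoints of the $c-1$ runs containing neither, in at most $M^{c-1}$ ways. One endpoint of a run and its sequence of types determine all its times. This gives the bound $24^sM^{c-1}$. If $c=0$, then $s\ge M$, and the count is at most $24^s\le48^s/M$.

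**Step 2: the probability of a labelled pattern.**

Fix a labelled pattern of positive probability. Let $p$ be its number of marked loop moves, and let $k_1,\dots,k_c$ be its gap lengths, so that $\sum_i k_i=M-p$. Write $\prod_{\rm guide}$ for a product over its $s-p$ marked guide moves, with $j$ denoting the label.

The pattern and the guide together determine the edge of every marked move. Indeed, the first edge of each run is recorded. Between consecutive marked moves of a run there is at most one move, and it is an unmarked guide move. So the tail of the next marked edge is the head of the previous one, multiplied on the right by the intervening guide generator if there is one. The tail determines the edge of $S$. For a marked move at time $t$, this procedure uses only guide steps made before time $t$.

A marked guide move at time $t$ with label $j$ therefore requires the following. Some index $i<N$ has $t_i=t-j$, and step $i+1$ has label $j$ and uses a generator prescribed by the pattern and $\eta_0,\dots,\eta_i$. Applying (14) successively, the guide meets all these requirements with probability at most $\prod_{\rm guide}(\mathrm e^j/d)$.

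Given the guide, the marked edges prescribe $\omega_t$ at every integer $t\in K$. By independence and Lemma 5, the closed walk takes these values with probability at most
$$\frac{d^{-p}\prod_iq_{k_i}}{P^M(\mathrm{id},\mathrm{id})}\le d^{-p}\,C^c\,\mathrm e^{\alpha p}\,M^{1-c}\,\varepsilon^{-1}\prod_i\psi(k_i).$$
Hence the labelled pattern has probability at most
$$(C/d)^s\,M^{1-c}\,\varepsilon^{-1}\prod_i\psi(k_i)\prod_{\rm guide}\mathrm e^j. \tag{16}$$

**Step 3: the gaps compensate for the labels.**

To each marked guide move, with time $t$ and label $j$, associate the window $(t-j,t]$. Add the final window $(M-\ell,M]$. These windows are disjoint, by the definition of the $t_i$ and because $t_N\le M-\ell$.

The right endpoint of each window lies in $K$. So a gap that meets a window has its own right endpoint in that window. In particular, each gap meets at most one window.

Suppose a window of length $j$ contains the times of $p'$ marked loop moves. The gaps meeting it have total length at least $j-p'$. By (12), their factors $\psi(k_i)$ have product at most $\psi(j-p')\le\mathrm e^{2p'}\psi(j)$. Gaps meeting no window contribute factors at most $1$. Since $\psi(\ell)=\varepsilon$, we obtain
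$$\varepsilon^{-1}\prod_i\psi(k_i)\le\mathrm e^{2p}\prod_{\rm guide}\psi(j). \tag{17}$$

**Step 4: summation.**

On a given labelled pattern, $\prod_{e\in S}b_e=\prod_{\rm guide}1/j$. By (16) and (17), its contribution to the expectation is at most
$$(C/d)^s\,M^{1-c}\prod_{\rm guide}\frac{\mathrm e^j\psi(j)}j.$$
Since $\ell/j\le\ell-j+1$ for $1\le j\le\ell$,
$$\sum_{j=1}^\ell\frac{\mathrm e^j\psi(j)}j\le\sum_{j\ge1}\mathrm e^{-j}+\sum_{i\ge0}(i+1)\mathrm e^{-i}\le4.$$
Summing over labels thus costs a factor of at most $4^s$. The factor $M^{c-1}$ from Step 1 cancels $M^{1-c}$. Finally, $c$ takes at most $s+2\le3^s$ values. ∎

### 4.4 Conclusion

Let $a$ have the law of $b/(9C_0)$ conditioned on $\eta_N\in Y$. By Lemmas 6 and 7, $a$ is admissible for the rates $1/d$ on $G$. Apply Theorem 4 to the simple paths from $x$ to $Y$. By (15),
$$\mathbb E\min_{z\in Y}T(x,z)\le144C_0M.$$
The restart property gives
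$$\mathbb ET(x,y)\le144C_0M+\max_{z\in Y}\mathbb ET(z,y).$$
The number $M$ does not depend on $x$. Induction on $\lceil16D(x,y)/M\rceil$ therefore yields
$$\mathbb ET(x,y)\le144C_0M\,\lceil16D(x,y)/M\rceil\le C\big(D(x,y)+M\big).$$
This proves (3).

Taking $B=\mathcal B_{r_*}$ in (11) now gives $\mathbb EX_v\le C(r_*+\log n)$. Since $P$ is doubly stochastic,
$$\sum_u\mathrm e^{-D(u,v)}\le\sum_{k\ge0}\mathrm e^{-k}\sum_uP^k(u,v)\le2.$$
Hence $|\mathcal B_r|\le2\mathrm e^r$, and so $n\le2r_*\mathrm e^{r_*}\le\mathrm e^{2r_*}$. That is,
$$\log n\le2r_*. \tag{18}$$
Together with (8), this proves (4). ∎

## 5. Two examples

**Corollary 8.** On the torus $\mathbb Z_m^k$ with Yates rates, where $m\ge3$, $k\ge1$ and $n=m^k$,
$$C^{-1}k\,n^{1/(k+1)}\le\mathbb EX_v\le Ck\,n^{1/(k+1)}.$$

The corresponding estimate in [MM] has constants that depend on $k$.

*Proof.* Take $v=0$. Put $\nu=n^{1/(k+1)}$ and $L=\lfloor\nu\rfloor<m$. For a nonzero $g\in\{0,\dots,L\}^k$ with $N=\sum_i g_i$, counting monotone paths gives
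$$\mathrm e^{-D(g,0)}\ge(2\mathrm ek)^{-N}\frac{N!}{\prod_ig_i!}\ge\Big(\frac N{2\mathrm e^2kL}\Big)^N\ge\exp(-2\mathrm ekL).$$
So $|\mathcal B_{2\mathrm ek\nu}|\ge(L+1)^k\ge\nu^k$, and $r_*\le2\mathrm ek\nu$.

Conversely, (18) gives $r_*\ge k/2$. Since $D\ge\operatorname{dist}$,
$$n\le r_*\,2^k\binom{\lfloor r_*\rfloor+k}k\le r_*\Big(\frac{6\mathrm er_*}k\Big)^k\le\Big(\frac{12\mathrm er_*}k\Big)^{k+1}.$$
So $r_*\ge k\nu/(12\mathrm e)$. Now apply Theorem 3. ∎

**Proposition 9.** There are $d$-regular vertex-transitive graphs with $r_*\le3(1+\log d)$ for which, with Yates rates and as $d\to\infty$,
$$\mathbb EX_v\ge\Big(\frac14-o(1)\Big)\frac{\log^2d}{\log\log d}.$$

*Proof.* The vertices are the ordered pairs $(i,j)$ of distinct elements of $\{0,\dots,d\}$. Join $(i,j)$ to $(j,i)$ and to every other $(i,j')$. This graph is vertex-transitive and $d$-regular. It has $n=d(d+1)$ vertices and diameter at most $3$, so (8) gives the bound on $r_*$.

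Let $k_i$ count the vertices $u$ with first coordinate $i$ and $T(u,v)\le t$. Put $\kappa=\log\log d/\log d$ and $\Phi_t=\sum_ik_i^\kappa$, so that $\Phi_0=1$.

When $k_i\ge1$, growth inside clique $i$ occurs at rate at most $k_i$, and increases $\Phi_t$ by at most $\kappa k_i^{\kappa-1}$. Growth from clique $i$ to other cliques occurs at rate at most $k_i/d\le d^{-\kappa}k_i^\kappa$, and increases $\Phi_t$ by at most $1$.

For large $d$ we have $d^{-\kappa}\le\kappa$, so $\mathbb E\Phi_t\le\mathrm e^{2\kappa t}$. Since $\sum_ik_i\le d\,\Phi_t$, inequality (10) gives $\mathbb P(X_v\le t)\le t\,\mathrm e^{2\kappa t}/d$. This tends to zero for $t=(\log d)/(4\kappa)$. ∎
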